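\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Prs}{{\Pr}^{\ast}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\eps}{\varepsilon}

\title{A Simple Hash Class Reaches the Thresholds of Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

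\begin{document}
\maketitle

\begin{abstract}
We study the hash class $\ZZ$ of Aum\"uller, Dietzfelbinger, and Woelfel, which combines pairwise independent hashing with $c$ lookups in random tables of size $\ell$. Their framework is tied to the first moment method, and it supports $d$-ary cuckoo hashing only up to load $1/(d(d-1))$. We give a framework without this restriction: an adaptive algorithm that asks for hash values and for preimages, and sees about $q$ keys, distinguishes $\ZZ$ from a fully random function with advantage $O((q^2/\ell)^c)$. We then prove that $\ZZ$ runs generalized cuckoo hashing up to the exact load threshold of fully random functions, for every number of choices and every bucket size. For a suitable constant $c$, the failure probability is also asymptotically that of fully random functions, with or without a stash. The same holds for every class with a sufficiently large logarithmic degree of joint independence, and a logarithmic degree is necessary. Further applications are peeling, small connected components, linear probing, and min-wise independence.
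\end{abstract}

\noindent\textbf{Key words.} Hashing, cuckoo hashing, limited independence, random hypergraphs, matrix scaling

\smallskip
\noindent\textbf{AMS subject classifications.} 68P05, 68R10, 68W20, 05C80

\section{Introduction}

Let $S$ be a set of $n$ keys from a finite universe $U$, and let $\vec h=(h_1,\dots,h_d)$ be a sequence of hash functions with range $[m]=\{0,\dots,m-1\}$. The hypergraph $G=G(S,\vec h)$ has $d$ tables of $m$ vertices each, which we call \emph{cells}. A key $x$ is an edge that contains cell $h_i(x)$ of table $i$, for $1\le i\le d$. In generalized cuckoo hashing \cite{FPSS,DW07,KMW}, each key is stored in one of its $d$ cells, a cell has room for $b$ keys, and up to $s$ keys may be put into a stash. If this can be done, $\vec h$ is called \emph{suitable} for $S$.

For fully random hash functions, suitability has a sharp threshold $\rho^*_{d,b}$ in the number $n/(dm)$ of keys per cell \cite{CSW,FR,DGMMPR,FP,FM,FKP,Lelarge}. For $b=1$ and $d=3,4,5$, its values are about $0.918$, $0.977$, and $0.992$. Failure probabilities are studied in \cite{MP,Yeo,ZR}, and Bell and Frieze \cite{BF} analyze random walk insertion up to the threshold. These analyses assume full randomness.

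Weaker hash functions are well understood in the classical case $(d,b)=(2,1)$. There, $O(\log n)$-wise independence suffices \cite{PR}, and so does simple tabulation \cite{PT}. Cohen and Kane \cite{CK} studied lower bounds and showed, among other results, that two $5$-wise independent functions can fail. For the generalized scheme, there are two standard ways to reach the threshold with explicit functions. One can simulate a fully random function \cite{PP}, which takes linear extra space. Or one can use split-and-share \cite{DR}, which cuts the data structure into many small independent ones.

Aum\"uller, Dietzfelbinger, and Woelfel \cite{ADW} analyzed the unmodified scheme with a class $\ZZ$ whose functions use $c$ random tables of size $\ell=n^\delta$. Their framework carries first moment arguments over to $\ZZ$, at the price of an additive \emph{failure term}, typically $O(n/\ell^c)$. For $d\ge3$, $b=1$, and $c\ge2/\delta$, they obtain failure probability $O(1/n)$ at loads below $1/(d(d-1))$. This is $1/6$ for $d=3$, and it decreases with $d$. They ask whether the analysis extends to high loads. They also ask whether $\ZZ$ gives small components throughout the subcritical range, supports linear probing, and is approximately min-wise independent. We know of no later result that reaches the threshold of the unmodified scheme on arbitrary key sets, either for $\ZZ$ or from $n^{1-\Omega(1)}$-wise independence.

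\paragraph{The Contribution}
We answer these four questions affirmatively.
\begin{enumerate}
\item We replace the first moment framework by one that applies to arbitrary adaptive explorations of $G$ (Theorem~\ref{thm:framework}). An exploration may ask which keys are hashed into a given region, so it can also observe the absence of edges.
\item For all $(d,b)\ne(2,1)$, all constant $s$, and every constant load below the threshold, a function from $\ZZ$ is unsuitable with probability
\[
\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr)\binom{n}{db+s+1}m^{-d(db+s)}+O\Bigl(\frac{n}{\ell^c}\Bigr)
\]
(Theorem~\ref{thm:cuckoo}). The first summand is the failure probability of fully random functions. The second is the failure term of \cite{ADW}, so their parameters $c\ge2/\delta$ work up to the threshold. Above the threshold, $\ZZ$ fails.
\item The same formula, without the second summand, holds for every $K\ln n$-wise independent distribution of $\vec h$, where $K$ is a large constant. For a small constant $\gamma$, a $\gamma\ln n$-wise independent distribution can fail at any constant load (Theorem~\ref{thm:lower}).
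\end{enumerate}
We also show that Khosla's insertion algorithm takes linear time up to the threshold, and that peeling succeeds up to the peeling threshold.

For adaptive evaluation queries alone, the pseudorandomness of $\ZZ$ was shown by Berman, Haitner, Komargodski, and Naor \cite{BHKN}. Bercea et al.\ \cite{BBKHT} prove a related local uniformity property for a different class, tornado tabulation, and apply it to linear probing.

\paragraph{The General Idea}
The answer to a preimage query depends on all $n$ keys, so it is not enough that $\ZZ$ is fully random on most small sets. We add the keys one at a time. An alternating sum shows that the error caused by a key cancels, unless each of its $c$ table entries is shared with a key that the exploration sees. We bound what remains using the critical sets of \cite{ADW} and the induction behind the Lov\'asz Local Lemma, in the conditional form of \cite{HSS}.

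The second difficulty is that suitability is not a local property. Local arguments \cite{Lelarge} place all but $o(n)$ keys. The usual last step is a union bound over large sets of cells, which limited randomness does not support. Instead, we run a constant number of rounds of matrix scaling, which gives each cell a \emph{height}. A large overloaded set forces a dense set of high cells. The iteration is monotone, so a high cell stays high when everything outside a subtree is replaced by the worst case. A large dense set of high cells therefore has a witness made of $\Theta(\log n)$ disjoint subtrees of constant size, each showing a rare event. This last step is in the spirit of Beck's shattering argument \cite{Beck}.

\paragraph{Outline and Suggestions}
Section~\ref{sec:setup} develops the framework. Section~\ref{sec:simple} contains three short applications, which may be read first as examples. Section~\ref{sec:hyper} treats cuckoo hashing and peeling. Section~\ref{sec:lower} proves the lower bound and is independent of the other proofs.

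\section{Basic Setup and Groundwork}\label{sec:setup}

We regard $\vec h$ as a function from $U$ to the group $\Gamma=\mathbb Z_m^d$. It is \emph{$k$-wise independent} if any $k$ distinct keys receive independent uniform values in $\Gamma$. This holds in particular if $h_1,\dots,h_d$ are drawn independently from a $k$-wise independent class. We write $\Prs$ and $\E^*$ for the fully random case. Hidden constants never depend on $S$, on $\ell$, or on the building blocks of the hash class.

\subsection{The Hash Class}

\begin{definition}[\cite{ADW}]
Let $c,d,\ell,m\ge1$. A random function from $\ZZ=\ZZ^{c,d}_{\ell,m}$ is given by
\[
\vec h(x)=f(x)+\sum_{j=1}^c z_j[g_j(x)].
\]
Each of the $d$ components of $f\colon U\to\Gamma$ comes from a $2$-wise independent class. Each $g_j\colon U\to[\ell]$ comes from a class in which two distinct keys collide with probability at most $2/\ell$. The table entries $z_j[\cdot]$ are uniform in $\Gamma$. All these choices are independent.
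\end{definition}

The \emph{deficiency} of $T\subseteq U$ is $\df(T)=\min_j(|T|-|g_j(T)|)$. Adding a key to $T$ raises it by $0$ or $1$. We use the following property from \cite[Section~2.1]{ADW}; see also \cite[Lemma~1]{ADW14}.

\begin{lemma}\label{lem:fixed}
For every fixed $g=(g_1,\dots,g_c)$ with $\df(T)\le1$, the function $\vec h$ is fully random on $T$. Moreover, $\Pr(\df(T)\ge1)\le(|T|^2/\ell)^c$.
\end{lemma}

\subsection{Views and Explorations}

\begin{definition}
Let $T\subseteq U$, $a\colon T\to\Gamma$, and $I\subseteq\Gamma$. The \emph{view} $(T,a,I)$ is the event that $\vec h(x)=a(x)$ for all $x\in T$ and $\vec h(y)\notin I$ for all $y\in S\setminus T$. Its \emph{size} is $\max\{1,\,|T|,\,n|I|/m^d\}$.
\end{definition}

An \emph{exploration} is a terminating deterministic algorithm that makes adaptive queries of two kinds. It may ask for the value of a key. It may also name a region of $\Gamma$ and receive all keys of $S$ that are hashed into it, together with their values. \emph{Querying a cell} is the special case that returns all keys containing this cell.

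Consider a run, let $T$ be the set of revealed keys, and let $I$ be the union of the queried regions. The functions $\vec h$ that produce this run are exactly those in the corresponding view $(T,a,I)$. The \emph{size} of the run is the size of this view.

\begin{theorem}\label{thm:framework}
Let the event $\EE$ be decided by an exploration, and let $Q$ be the size of its run.
\begin{enumerate}
\item[\textnormal{(a)}] If $\vec h$ is chosen from $\ZZ$, then $|\Pr(\EE)-\Prs(\EE)|\le C\,\E^*(Q^{2c})/\ell^c$, where $C$ depends only on $c$.
\item[\textnormal{(b)}] If $\vec h$ is $9q$-wise independent for an integer $q\ge1$, then $|\Pr(\EE)-\Prs(\EE)|\le\Prs(Q>q)+e^{-q}$.
\end{enumerate}
\end{theorem}

The views of distinct runs partition the probability space. Hence $|\Pr(\EE)-\Prs(\EE)|$ is at most the sum of $\max\{0,\Prs(V)-\Pr(V)\}$ over these views $V$. (This is Patarin's H-coefficient technique \cite{Patarin}.) So the theorem follows from the next lemma.

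\begin{lemma}\label{lem:view}
Let $V$ be a view of size at most $q$. In case \textnormal{(a)}, $\Pr(V)\ge(1-C(q^2/\ell)^c)\Prs(V)$. In case \textnormal{(b)}, $\Pr(V)\ge(1-e^{-q})\Prs(V)$.
\end{lemma}

\subsection{Bounding the Failure Term}

We prove Lemma~\ref{lem:view}. Let $V=(T,a,I)$, $S'=S\setminus T$, and $p=|I|/m^d$. Then $np\le q$ and $\Prs(V)=m^{-d|T|}(1-p)^{|S'|}$. A key \emph{hits} if its value lies in $I$. For $Y,A\subseteq S'$, let $E_Y$ be the event that all keys of $Y$ hit, and let $F_A$ be the event that no key of $A$ hits.

\paragraph{Case (b)}
If $p>1/2$, then $|T\cup S|\le3q$ and $\Pr(V)=\Prs(V)$. Otherwise, condition on $\vec h|_T=a$. The keys in $S'$ remain $8q$-wise independent. By the Bonferroni inequalities, the probability of $F_{S'}$ differs from $(1-p)^{|S'|}$ by at most $\binom n{8q}p^{8q}\le(e/8)^{8q}\le e^{-8q}$. The bound follows because $(1-p)^{|S'|}\ge e^{-2q}$.

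\paragraph{Case (a): Conditioning}
Let $\theta=1/(12c^3)$. If $p>\theta/2$, then $|T\cup S|=O(q)$, and we apply Lemma~\ref{lem:fixed} to $T\cup S$. So assume $p\le\theta/2$.

Call an index $j$ \emph{regular} if $g_j$ is injective on $T$ and takes no value on more than $\theta/p$ keys of $S'$. The expected number of ordered pairs in $S'$ that collide under $g_j$ is at most $2n^2/\ell$. A value taken more than $\theta/p$ times creates at least $\theta^2/(2p^2)$ such pairs. Thus $j$ is irregular with probability $O(q^2/\ell)$.

Fix $g$, let $J$ be the set of regular indices, and suppose $J\ne\emptyset$. Fix also $f$ and the tables $z_j$ with $j\notin J$, and call this data $\omega$. For every $\omega$, the event $\vec h|_T=a$ has probability $m^{-d|T|}$. Let $\PP$ be the distribution of the remaining entries conditioned on this event. Averaging $\PP$ over $\omega$ therefore gives $\Pr(\,\cdot\mid g,\ \vec h|_T=a)$.

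Under $\PP$, the remaining entries fall into independent \emph{blocks}. The $|J|$ entries read by a key of $T$ form one block. Every other entry is a block of its own and is uniform. For $Y\subseteq S'$, let $N(Y)$ be the set of keys in $S'$ that read from a block from which a key of $Y$ reads. By regularity, $|N(Y)|\le|Y|c^2\theta/p$.

\paragraph{The Error Term}
Call $Y\subseteq S'$ \emph{critical} if $\min_{j\in J}(|T\cup Y|-|g_j(T\cup Y)|)=1$. Let $\YY$ consist of the critical sets with at most $|J|$ keys, together with the critical sets with $|J|+1$ keys on which no $g_j$, $j\in J$, is injective. Put
\[
\eta_x=\sum_{Y\in\YY,\ x\in Y}\bigl(\PP(E_Y)+p\,\PP(E_{Y\setminus\{x\}})\bigr),\qquad \eta=\sum_{x\in S'}\eta_x .
\]
If $J=\emptyset$, put $\eta=1$.

\begin{claim}\label{cl:eta}
$\E(\eta)=O((q^2/\ell)^c)$.
\end{claim}
\begin{proof}
The case $J=\emptyset$ has probability $O((q^2/\ell)^c)$. Otherwise, Lemma~\ref{lem:fixed} applies to $T\cup Y$ for each $Y\in\YY$. So the average of $\eta$ over $\omega$ is $2\sum_{Y\in\YY}|Y|p^{|Y|}$.

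Fix a set $J_0$ of $i\ge1$ indices and a set $Y$, and suppose $J=J_0$ and $Y\in\YY$. Then $c-i$ specified indices are irregular. For each $j\in J_0$, the function $g_j$ has a collision in $T\cup Y$ that involves a key of $Y$, which has probability $O(q/\ell)$. If $|Y|=i+1$, it has a collision inside $Y$, which has probability $O(1/\ell)$. The $g_j$ are independent, and the sum of $p^{|Y|}$ over the sets of size $k$ is at most $q^k$. Hence $J_0$ contributes
\[
O\Bigl((q^2/\ell)^{c-i}\bigl(q^i(q/\ell)^i+q^{i+1}\ell^{-i}\bigr)\Bigr)=O\bigl((q^2/\ell)^c\bigr).\qedhere
\]
\end{proof}

For the next two claims, assume $J\ne\emptyset$ and $\eta\le\theta$. Let $J(x)=\{j\in J: g_j(x)\notin g_j(T)\}$. If $J(x)\ne\emptyset$, then $\PP(E_{\{x\}})=p$. Otherwise $\{x\}\in\YY$, and so $\PP(E_{\{x\}})\le\eta_x$. It follows that
\begin{equation}\label{eq:lll}
\sum_{y\in N(Y)}\PP(E_{\{y\}})\le(c+1)c^2\theta+\eta\le\frac14\qquad\text{whenever }|Y|\le c+1 .
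\end{equation}

\begin{claim}\label{cl:lll}
If $A,Y\subseteq S'$ and $|Y|\le c+1$, then $\PP(F_{A\setminus N(Y)})\le2\,\PP(F_A)$.
\end{claim}
\begin{proof}
We use induction on $|A|$. Let $A'=A\setminus N(Y)$; we may assume $A'\ne A$. By the independence of the blocks and the induction hypothesis, every $y\in S'$ satisfies
\[
\PP(E_{\{y\}}\cap F_{A'})\le\PP(E_{\{y\}})\,\PP(F_{A'\setminus N(\{y\})})\le2\,\PP(E_{\{y\}})\,\PP(F_{A'}).
\]
Summing over $y\in A\cap N(Y)$ and using \eqref{eq:lll} gives $\PP(F_A)\ge\PP(F_{A'})/2$.
\end{proof}

\begin{claim}\label{cl:cancel}
If $x\in S'$ and $A\subseteq S'\setminus\{x\}$, then $\PP(E_{\{x\}}\cap F_A)\le(p+2^{c+1}\eta_x)\,\PP(F_A)$.
\end{claim}
\begin{proof}
For $j\in J(x)$, let $A_j=\{y\in A:g_j(y)=g_j(x)\}$. For $L\subseteq J(x)$, let $\chi_L$ indicate that no key of $A\setminus\bigcup_{j\in L}A_j$ hits. Let $\xi$ indicate that $x$ hits.

If $j\in L$, then the entry $z_j[g_j(x)]$ is a uniform block of its own, and $\chi_L$ does not depend on it. Thus $(\xi-p)\chi_L$ has mean zero for $L\ne\emptyset$, and
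\[
\PP(E_{\{x\}}\cap F_A)-p\,\PP(F_A)=\E_{\PP}\bigl((\xi-p)\Sigma\bigr),\qquad\text{where }\Sigma=\sum_{L\subseteq J(x)}(-1)^{|L|}\chi_L .
\]
We have $|\Sigma|\le2^c\chi_{J(x)}$. If some $A_j$ contains no key that hits, then the terms for $L$ and $L\cup\{j\}$ cancel, and $\Sigma=0$.

Otherwise, choose a hitting key $y_j\in A_j$ for each $j\in J(x)$. Add first $x$ and then the keys $y_j$ to $T$, one at a time. At the start, all $g_j$ with $j\in J$ are injective, and at the end none is. So at some point the added keys form a critical set $Y$ with $x\in Y$. If $|Y|=|J|+1$, then $J(x)=J$ and $Y$ contains all the $y_j$. In either case $Y\in\YY$. Since $N(Y)$ contains every $A_j$, we obtain
\[
|\Sigma|\le2^c\sum_{Y\in\YY,\ x\in Y}\mathbf 1\bigl[E_{Y\setminus\{x\}}\cap F_{A\setminus N(Y)}\bigr].
\]
Multiply by $\xi+p$ and take expectations. The event $F_{A\setminus N(Y)}$ is independent of the values of the keys in $Y$, so Claim~\ref{cl:lll} completes the proof.
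\end{proof}

\paragraph{Putting Everything Together}
By Claim~\ref{cl:cancel} and $p\le1/2$, we have $\PP(F_{A\cup\{x\}})\ge(1-p)(1-2^{c+2}\eta_x)\PP(F_A)$. Adding the keys of $S'$ one by one yields
\[
\Pr(V\mid g,\omega)\ge(1-C'\eta)\Prs(V),\qquad\text{where }C'=\max\{2^{c+2},1/\theta\}.
\]
This inequality is trivial if $C'\eta\ge1$, so it holds in all cases. Averaging it and applying Claim~\ref{cl:eta} proves Lemma~\ref{lem:view}.\qed

\section{Applying the Framework to Graphs and Hash Tables}\label{sec:simple}

In this section, $\vec h$ is chosen from $\ZZ$. We use the following description of the fully random case. Given the answers to some cell queries, the unrevealed keys are independent, and each chooses uniformly among the unqueried cells of each table. So the next query returns $\Bin(n',1/m')$ new keys, where $n'$ is the number of unrevealed keys and $m'$ is the number of unqueried cells in the queried table.

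\subsection{Connected Components}

For $d=2$, the next bound is proved in \cite{ADW} under the assumption $m\ge6n$.

\begin{theorem}
Let $d\ge2$, $\eps,\alpha>0$, and $m\ge(1+\eps)(d-1)n$. There is a constant $K$ such that, with probability $1-O(n^{-\alpha}+n/\ell^c)$, every component of $G$ has at most $K\ln n$ cells.
\end{theorem}
\begin{proof}
Evaluate a key and query the cells of its component one by one, stopping after $\lceil K\ln n\rceil$ queries. In the fully random case, the number of new cells per query is dominated by $(d-1)\Bin(n,1/(m-K\ln n))$. For large $n$, this has mean at most $1/(1+\eps/2)$. So the run is dominated by a subcritical branching process, whose total size has an exponential tail. Hence $\E^*(Q^{2c})=O(1)$, and for large $K$ the component is too big with probability $O(n^{-\alpha-1})$. Apply Theorem~\ref{thm:framework} and sum over the $n$ keys.
\end{proof}

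\subsection{Linear Probing}

\begin{theorem}
Let $d=1$, $\eps>0$, $(1+\eps)n\le m=O(n)$, $\ell=n^\delta$, and $c>2/\delta$. Insert $S$ by linear probing in a fixed order. For every key in $U$, the expected number of probes in a search differs by $o(1)$ from the fully random case.
\end{theorem}
\begin{proof}
Let $\eps'=\eps/(2+2\eps)$ and $L=\lceil K\ln n\rceil$ for a large constant $K$. By Chernoff's bound and Theorem~\ref{thm:framework}, every cyclic interval of $L$ cells receives at most $(1-\eps')L$ keys, except with probability $O(n^{-3}+n(\ln n)^{2c}/\ell^c)=o(1/n)$. On this event, every interval of more than $L/\eps'$ cells receives fewer keys than it has cells, so all runs of occupied cells have length $O(L)$. The cost of a search for $x$ is then determined by evaluating $x$ and querying the $O(L)$ cells around its value. By Theorem~\ref{thm:framework} again, the two distributions of the cost have total variation distance $o(1/n)$. The cost is at most $n+1$.
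\end{proof}

\subsection{Min-wise Independence}

\begin{theorem}
Let $d=1$ and $m\ge n$. Each $x\in S$ is the unique key of $S$ with the smallest hash value with probability $\frac1n\bigl(1+O(n/m+n/\ell^c)\bigr)$.
\end{theorem}
\begin{proof}
In the fully random case, the probability lies between $1/n-1/m$ and $1/n$. To decide the event, query consecutive intervals of length $\lceil m/n\rceil$, starting at $0$, until a key is returned. More than $i$ queries are needed with probability at most $e^{-i}$. The number of keys in the first $i$ intervals is binomial with mean at most $2i$. Thus $\E^*(Q^{2c})=O(1)$, and Theorem~\ref{thm:framework} applies.
\end{proof}

\section{Applying the Framework to Hypergraphs}\label{sec:hyper}

Throughout this section, $d\ge2$, $b\ge1$, and $s\ge0$ are constants with $(d-1)b>1$, and $n/(dm)\to\rho$ for a constant $\rho>0$. The excluded case $(d,b)=(2,1)$ is treated in \cite{ADW}. We handle two kinds of hash functions at once and write $\phi$ for the failure term.
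\begin{itemize}
\item If $\vec h$ is chosen from $\ZZ$, then $\phi=n/\ell^c$.
\item If $\vec h$ is $\lceil K\ln n\rceil$-wise independent, then $\phi=0$. Here $K$ is sufficiently large in terms of the constants in the respective statement.
\end{itemize}

\paragraph{Hypergraph Notation}
We identify a key with its set of cells. For a set $W$ of cells, $G[W]$ consists of $W$ and the keys contained in $W$, and $e(W)$ is the number of these keys. By Hall's theorem, $\vec h$ is suitable if and only if $e(W)\le b|W|+s$ for all $W$.

A connected set of $j$ keys with $w$ cells is a \emph{hypertree} if $w=(d-1)j+1$. A set of keys is \emph{complex} if each of its components satisfies $w<(d-1)j$. The distance between two cells is the least number of keys on a path between them.

Let $\TT$ be the random rooted hypertree in which each cell has $\Po(d\rho)$ child keys and each key has $d-1$ child cells. Let $\TT_D$ be its restriction to depth $D$. The description at the start of Section~\ref{sec:simple} gives three standard facts about cell queries in the fully random case.
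\begin{enumerate}
\item[(F1)] For $j\le m/2$, the probability that $j$ queries reveal at least $y$ keys is at most $(Cj/y)^y$, where $C=C(d,\rho)$.
\item[(F2)] While $O(\log^2n)$ cells have been seen, the number of new keys per query is within $o(1)$ of $\Po(d\rho)$ in total variation. Each new key contains an already seen cell, other than the queried one, with probability $O(\log^2n/n)$.
\item[(F3)] Let $Z_R$ be the size of the run that queries all cells within distance $R$ of a given cell. Then $\|Z_R\|_k\le C_k^{R+1}$, where $C_k=C_k(d,\rho)$ and $\|Z\|_k=\E^*(Z^k)^{1/k}$.
\end{enumerate}
For (F3), compare the run with a branching process with $(d-1)\Bin(n,2/m)$ offspring, and apply Minkowski's inequality to each generation. The comparison is valid for $m/2$ queries, and the size is always $O(m)$.

\subsection{Generalized Cuckoo Hashing}

Let $H_N(\rho)$ be the random hypergraph on $N$ cells in which each $d$-set is a key independently with probability $\rho N/\binom Nd$. Its neighborhoods of fixed radius converge in distribution to those of $\TT$. We use only the existence of the threshold \cite{CSW,FR,DGMMPR,FP,FM,FKP,Lelarge}: there is a constant $\rho^*_{d,b}$ such that the statement ``$e(W)\le b|W|$ for all $W$'' holds in $H_N(\rho)$ with probability $1-o(1)$ if $\rho<\rho^*_{d,b}$, and with probability $o(1)$ if $\rho>\rho^*_{d,b}$. Put
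\[
P_n=\binom{n}{db+s+1}m^{-d(db+s)}=\Theta\bigl(n^{1-(d-1)(db+s)}\bigr).
\]

\begin{theorem}\label{thm:cuckoo}\leavevmode
\begin{enumerate}
\item[\textnormal{(a)}] If $\rho<\rho^*_{d,b}$, then
$\Pr(\vec h\text{ is not suitable for }S)=(1+O(1/n))P_n+O(\phi)$.
\item[\textnormal{(b)}] If $\rho>\rho^*_{d,b}$, then $\vec h$ is suitable with probability $o(1)$. This holds for $\ZZ$ whenever $\ell\to\infty$, and for $k$-wise independent functions whenever $k\to\infty$.
\end{enumerate}
\end{theorem}

For $\ell=n^\delta$, part (a) gives failure probability $O(1/n)$ if $c\ge2/\delta$, and $(1+o(1))P_n$ if $c>(d-1)(db+s)/\delta$. These conditions do not depend on the distance to the threshold. The main step is the following statement.

\begin{proposition}\label{prop:density}
Let $\rho<\rho^*_{d,b}$. There is a constant $\beta_1$ with $1/(d-1)<\beta_1<b$ such that, for every $\alpha>0$, the following holds with probability $1-O(n^{-\alpha}+\phi)$: every set $W$ with $e(W)\ge\beta_1|W|$ has $e(W)=O(1)$.
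\end{proposition}

The next three subsections prove the proposition and the theorem.

\subsection{Sets with Rare Branches Are Sparse}

We begin with subgraphs of constant size, for which the peeling argument of \cite{ADW} suffices. In the fully random case, the expected number of key sets of a fixed isomorphism type with $j$ keys and $w$ cells is $O(n^{w-(d-1)j})$.

\begin{lemma}\label{lem:small}
Fix finitely many complex isomorphism types, and let $\mu$ be the expected number of key sets of these types in the fully random case. Then $G$ contains such a set with probability at most $\mu+O(\phi)$.
\end{lemma}
\begin{proof}
This is immediate for $\lceil K\ln n\rceil$-wise independence. For $\ZZ$, sets of deficiency at most $1$ contribute at most $\mu$, by Lemma~\ref{lem:fixed}. Suppose a set of larger deficiency occurs. List its keys component by component, so that the listed part of each component is always connected. Some prefix has deficiency exactly $1$. At most one of its components is not complex, so it satisfies $w-(d-1)j\le1$. By Lemma~\ref{lem:fixed}, the expected number of such prefixes is $O(n)\cdot O(\ell^{-c})$.
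\end{proof}

\begin{definition}
Let $D\ge1$, let $x$ be a key, and let $v\in x$. The \emph{branch} $(x,v)$ of depth $D$ is rooted at $v$. It consists of the keys other than $x$ that contain a cell at distance less than $D$ from $v$ in $G-x$. It is \emph{clean} if it is a hypertree (possibly the single cell $v$) that contains no other cell of $x$.

Let $0\le r\le D$, and let $\Acal$ be a family of isomorphism types of rooted hypertrees. A set $W$ of cells is \emph{flagged} if $\Acal$ contains every clean branch of depth $D$ that has a descending path of $r+1$ cells of $W$ starting at its root.
\end{definition}

Subsets of flagged sets are flagged.

\begin{proposition}\label{prop:flag}
Let $\beta_0>1/(d-1)$ and $\alpha>0$. There are constants $p>0$ and $C_0$ such that the following holds for all fixed $r$, $D$, and $\Acal$ with $\Pr(\TT_D\in\Acal)\le p$. With probability $1-O(n^{-\alpha}+\phi)$, every flagged set $W$ satisfies $e(W)\le\beta_0|W|+C_0$.
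\end{proposition}

It is essential that $p$ does not depend on $D$. Let $\eps=(\beta_0(d-1)-1)/2$. We choose a large integer $A$, then a large integer $j_0$, and then $p\le1/3$ with $2^{dA}(3p)^\eps\le e^{-A}$. None of these depends on $r$, $D$, or $\Acal$. Finally, we choose $\Lambda$ so that $\TT_D$ has more than $\Lambda$ keys with probability at most $p$.

\paragraph{The Tests}
A \emph{test of order $j$} at a cell $v_0$ is an exploration specified by a set $B\subseteq\{1,\dots,Aj\}$ with $|B|\le j$. There are at most $(eA)^j$ such tests.

A test numbers the keys as they are revealed, breaking ties in a fixed way. A cell is \emph{seen} if it is $v_0$ or lies in a numbered key. A key is a \emph{collision} if, when it is numbered, one of its cells other than the queried one has already been seen. Otherwise, these $d-1$ cells are its \emph{children}. The test has two phases.
\begin{enumerate}
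\item Query $v_0$. While a key with a number in $B$ has an unqueried cell, query the first such cell. Stop the test if more than $Aj$ keys have been revealed.
\item Go through the children $v$ of the keys from Phase~1 that were not queried in Phase~1. If $v$ lies in two revealed keys, skip it. Otherwise make a \emph{trial}: explore the branch at $v$ to depth $D$ by breadth-first search, and abandon the search once it finds a collision or more than $\Lambda$ keys. The trial \emph{succeeds} if it is abandoned or if the hypertree found lies in $\Acal$.
\end{enumerate}
The test raises an \emph{alarm} if Phase~1 reveals more than $Aj$ keys, if there are more than $A+1$ collisions in total, or if at least $\eps j$ trials succeed. It makes $O(j)$ queries, all within distance $j+D$ of $v_0$. Let $\EE_j(v_0)$ be the event that some test of order $j$ at $v_0$ raises an alarm.

Call $W$ \emph{tight} if every $Y\subseteq W$ meets at least $\beta_0|Y|$ keys of $G[W]$.

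\begin{claim}\label{cl:complete}
Let $W$ be flagged and tight. If $v_0$ lies in a component of $G[W]$ with at least $j_0$ keys, then $\EE_j(v_0)$ occurs for all $j\ge j_0$.
\end{claim}
\begin{proof}
Let $j'$ be the minimum of $j$ and the number of keys in the component. Choose a connected set $X$ of $j'$ keys of $G[W]$ whose set $Y$ of cells contains $v_0$. Run Phase~1 with ``belongs to $X$'' in place of ``has a number in $B$'', and let $B$ consist of the numbers up to $Aj$ that the keys of $X$ receive. Consider the test with this $B$, and assume that neither of the first two alarm conditions holds.

Phase~1 then queries exactly $Y$, and $|Y|\ge(d-1)(j'-A-1)$. By tightness, at least $\beta_0|Y|-j'$ keys of $G[W]$ outside $X$ meet $Y$. All of them are revealed in Phase~1. Discard those that are collisions or have a child that lies in a collision. This discards at most $(d+1)(A+1)$ keys, so at least $\eps j'$ remain if $j_0$ is large. In particular, $X$ is not the whole component, and $j'=j$.

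Let $x$ be a remaining key and $v$ a child of $x$. Any other key containing $v$ that is revealed before $v$ is queried would be a collision. So $v$ is not queried in Phase~1 and is not skipped, and each child of $x$ gets its own trial. We show that one of these trials succeeds, which gives $\eps j$ successes in total.

If none of the trials is abandoned, they find $d-1$ disjoint clean branches. Let $Y'$ be the set of cells reachable from the children of $x$ along descending paths whose keys lie in $G[W]$. Suppose no such path has $r+1$ cells. Then all cells in $Y'$ have depth less than $D$, so every key meeting $Y'$ is $x$ or lies in the branches. The children of the keys of $G[W]$ that meet $Y'$ partition $Y'$. Hence there are $|Y'|/(d-1)<\beta_0|Y'|$ such keys, contradicting tightness. So a path with $r+1$ cells exists, and its branch lies in $\Acal$ because $W$ is flagged.
\end{proof}

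\begin{claim}\label{cl:sound}
If $n$ is large and $1\le j\le\lceil\ln n\rceil$, then $\Prs(\EE_j(v_0))\le e^{-Aj/2}$.
\end{claim}
\begin{proof}
Fix a test. Phase~1 makes at most $dj+1$ queries. By (F1), it reveals more than $Aj$ keys with probability at most $e^{-Aj}$ if $A$ is large. Also by (F1), the whole test reveals more than $\ln^2n$ keys with probability $n^{-\omega(1)}\le e^{-Aj}$. Until this happens, (F2) applies. So the probability of more than $A+1$ collisions is $O((\ln^4n/n)^{A+2})\le e^{-Aj}$.

By (F2), each trial succeeds with probability at most $2p+o(1)\le3p$, given the run before it. There are at most $dAj$ trials. Thus at least $\eps j$ of them succeed with probability at most $2^{dAj}(3p)^{\eps j}\le e^{-Aj}$. Summing over all tests gives $4(eA)^je^{-Aj}\le e^{-Aj/2}$ for large $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flag}]
Let $j_1=\lceil\ln n\rceil$ and $\EE(v_0)=\bigcap_{j=j_0}^{j_1}\EE_j(v_0)$. Choose $A\ge2(\alpha+1)$, so that $\Prs(\EE_{j_1}(v_0))\le n^{-\alpha-1}$. We first show that
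\begin{equation}\label{eq:root}
\Pr(\EE(v_0))=O(n^{-\alpha-1}+\phi/n).
\end{equation}

Suppose $\vec h$ is $\lceil K\ln n\rceil$-wise independent. There are $n^{O(1)}$ tests of order $j_1$, each with $O(\log n)$ queries. By (F1) and Theorem~\ref{thm:framework}(b), the alarm probability of each differs from the fully random case by at most any prescribed inverse power of $n$, if $K$ is large. The proof of Claim~\ref{cl:sound} bounds the sum of the alarm probabilities, so \eqref{eq:root} follows.

Suppose $\vec h$ is chosen from $\ZZ$. We decide $\EE(v_0)$ by a single exploration. For $j=j_0,\dots,j_1$, it queries all cells within distance $j+D$ of $v_0$, and it stops as soon as $\EE_j(v_0)$ fails. Its size satisfies
\[
Q\le Z_{j_0+D}+\sum_{j=j_0}^{j_1-1}\mathbf 1[\EE_j(v_0)]\,Z_{j+D+1}.
\]
By the Cauchy--Schwarz inequality, (F3), and Claim~\ref{cl:sound},
\[
\|Q\|_{2c}\le C_{4c}^{\,j_0+D+1}+\sum_{j\ge j_0}e^{-Aj/(8c)}C_{4c}^{\,j+D+2}.
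\]
This is $O(1)$ if we choose $A>8c\ln C_{4c}$. Now Theorem~\ref{thm:framework}(a) gives \eqref{eq:root}.

Thus, with probability $1-O(n^{-\alpha}+\phi)$, no event $\EE(v_0)$ occurs. By Lemma~\ref{lem:small}, we may also assume that $G$ has no complex key set consisting of $\lceil\alpha\rceil$ components with fewer than $j_0$ keys each.

Let $W$ be flagged, and let $W'\subseteq W$ maximize $e(W')-\beta_0|W'|$. Then $W'$ is flagged and tight. The components of $G[W']$ are complex by tightness, and they have fewer than $j_0$ keys by Claim~\ref{cl:complete}. So there are fewer than $\lceil\alpha\rceil$ of them, and $e(W)-\beta_0|W|\le e(W')\le\lceil\alpha\rceil j_0=:C_0$.
\end{proof}

\subsection{Heights from Matrix Scaling}

We use a capped form of Sinkhorn's iteration. Its connection with matchings and with violations of Hall's condition is well known \cite{LSW,AZM,HHS}. We prove the properties that we need.

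Consider a $d$-uniform hypergraph with $M$ keys and a \emph{capacity} $\beta>0$. For cell weights $w$, let $w(x)=\sum_{v\in x}w_v$. The \emph{load} of a cell is $L_v(w)=\sum_{x\ni v}w_v/w(x)$. Start with $w^0\equiv1$, and put
\begin{equation}\label{eq:iter}
w^{t+1}_v=\min\Bigl\{1,\ \beta\Big/\sum_{x\ni v}\frac1{w^t(x)}\Bigr\}.
\end{equation}
Isolated cells keep weight $1$. The \emph{height} of a cell is $u^t_v=\ln(1/w^t_v)$, and the height of a key is $u^t(x)=\min_{v\in x}u^t_v$. To \emph{block} a cell means to fix its weight at $0$ at all times.

The right-hand side of \eqref{eq:iter} is monotone in $w^t$. Hence $w^{t+1}\le w^t$, and deleting keys does not increase any height. If $w_v^t<1$, then $w^t_v\sum_{x\ni v}1/w^{t-1}(x)=\beta$. Therefore
\begin{equation}\label{eq:load}
w^t_v<1\quad\Longrightarrow\quad L_v(w^t)\ge\beta .
\end{equation}
If one cell is blocked, \eqref{eq:load} still holds for all other cells. The weight $w^t_v$ depends only on the keys that contain a cell at distance less than $t$ from $v$.

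\begin{lemma}\label{lem:scaling}
Let $0<\beta_0<\beta<\beta_1$ and $\eps=1-\beta/\beta_1$.
\begin{enumerate}
\item[\textnormal{(a)}] Let $\tau,C_0\ge0$. Suppose $e(W)\le\beta_0|W|+C_0$ for every set $W$ of cells with $u^t_v>\tau$. Then both $\sum_vu^t_v$ and $\sum_xu^t(x)$ are at most
\[
C\bigl(M(\tau+1)+C_0t\ln(1+M/\beta)\bigr),\qquad\text{where }C=C(d,\beta_0,\beta).
\]
\item[\textnormal{(b)}] If $e(W)\ge\beta_1|W|$, then at least $\eps e(W)/2$ keys satisfy $u^t(x)\ge\eps t/2-\ln d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We omit the index $t$. Let $\theta_{xv}=w_v/w(x)$, so that $u_v=\ln(1/\theta_{xv})+\ln(1/w(x))$. The distribution $(\theta_{xv})_{v\in x}$ has entropy at most $\ln d$, and $\ln(1/w(x))\le u(x)$. By \eqref{eq:load},
\[
\beta\sum_vu_v\le\sum_vL_v(w)u_v=\sum_x\sum_{v\in x}\theta_{xv}u_v\le M\ln d+\sum_xu(x).
\]
Each round divides the smallest weight by at most $1+M/\beta$, so all heights are at most $t\ln(1+M/\beta)$. With $W_y=\{v:u_v>y\}$, the hypothesis gives
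\[
\sum_xu(x)=\int_0^\infty e(W_y)\,dy\le M\tau+\beta_0\sum_vu_v+C_0t\ln(1+M/\beta).
\]
Since $\beta_0<\beta$, these two inequalities imply the claim.

(b) For every $i$, \eqref{eq:iter} gives
\[
\sum_{x\subseteq W}\frac{w^{i+1}(x)}{w^i(x)}\le\sum_{v\in W}w_v^{i+1}\sum_{x\ni v}\frac1{w^i(x)}\le\beta|W|\le(1-\eps)e(W).
\]
So the numbers $a_x=\frac1t\sum_{i<t}\bigl(1-w^{i+1}(x)/w^i(x)\bigr)\in[0,1]$ have average at least $\eps$ over the keys in $W$. At least an $\eps/2$ fraction of them are at least $\eps/2$. Finally, $e^{-u^t(x)}\le w^t(x)\le d\,e^{-ta_x}$.
\end{proof}

Next we show that there is slack on both sides of the threshold. For $b=1$, part (a) is due to Fountoulakis, Panagiotou, and Steger \cite[Theorem~2.2]{FPS}.

\begin{lemma}\label{lem:slack}\leavevmode
\begin{enumerate}
\item[\textnormal{(a)}] If $\rho<\rho^*_{d,b}$, there is $\beta'<b$ such that, with probability $1-o(1)$, all sets in $H_N(\rho)$ satisfy $e(W)\le\beta'|W|$.
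\item[\textnormal{(b)}] If $\rho>\rho^*_{d,b}$, there is $\xi>0$ such that, with probability $1-o(1)$, some set in $H_N(\rho)$ satisfies $e(W)\ge b|W|+\xi N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\beta_0\in(1/(d-1),b)$ and $\rho_1<\rho_2$. In $H_N(\rho_1)$, the expected number of sets of size $w$ with $e(W)\ge\beta_0w$ is at most
\[
\Bigl(\frac{eN}w\Bigr)^w\Bigl(\frac{e\rho_1N(w/N)^d}{\beta_0w}\Bigr)^{\beta_0w}=\Bigl(O(1)\cdot(w/N)^{\beta_0(d-1)-1}\Bigr)^w .
\]
So there is $\zeta>0$ such that, with probability $1-o(1)$, all such nonempty sets have $|W|\ge\zeta N$. Obtain $H_N(\rho_2)$ from $H_N(\rho_1)$ by adding keys independently. Let $\xi=(\rho_2-\rho_1)\zeta^d/2$. A set with $|W|\ge\zeta N$ that is chosen before this step gains at least $\xi N$ keys with probability $1-o(1)$.

For (a), take $\rho=\rho_1<\rho_2<\rho^*_{d,b}$ and $\beta'=\max\{\beta_0,b-\xi\}$. A set with $e(W)>\beta'|W|$ would become one with $e(W)>b|W|$, and such a set exists in $H_N(\rho_2)$ with probability $o(1)$. For (b), take $\rho^*_{d,b}<\rho_1<\rho_2=\rho$ and start from a set with $e(W)>b|W|$.
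\end{proof}

The next lemma supplies the rare event. Its bound is uniform in the number of rounds.

\begin{lemma}\label{lem:rare}
Let $\rho<\rho^*_{d,b}$ and $\beta'<\beta_0<\beta$, with $\beta'$ from Lemma~\ref{lem:slack}. Let $r>\beta/(\beta-\beta_0)$ be an integer. For every $p>0$ there is $\tau$ such that the following holds for all $t$. Run \eqref{eq:iter} on $\TT$ with capacity $\beta$ and with the root blocked. Then the probability that at least $r$ cells of depths $1,\dots,r$ have $u^t_v>\tau$ is at most $p$.
\end{lemma}
\begin{proof}
Consider $H_N(\rho)$ on the event of Lemma~\ref{lem:slack}(a). First run the iteration with capacity $\beta_0$ and no blocked cell. Apply Lemma~\ref{lem:scaling}(a) to the pair $\beta'<\beta_0$, with $\tau=C_0=0$. It shows that the total height is at most $C'N$ at all times, for a constant $C'$. So the weights converge to a vector $w'$ with $0<w'_v\le1$ and $\sum_v\ln(1/w'_v)\le C'N$. Passing to the limit in \eqref{eq:iter} gives $L_v(w')\le\beta_0$ for all $v$.

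Now block a cell $o$, and let $w$ be the weights after $t$ rounds with capacity $\beta$. Let $R=\{v:w_v<w'_v\}$, which contains $o$. We have $w\le w'$ on $R$ and $w\ge w'$ outside $R$. So each key sends at most as much load into $R$ under $w$ as under $w'$. By \eqref{eq:load},
\[
\beta(|R|-1)\le\sum_{v\in R}L_v(w)\le\sum_{v\in R}L_v(w')\le\beta_0|R|,
\]
and hence $|R|<r$. If $r$ cells within distance $r$ of $o$ have $u_v^t>\tau$, one of them lies outside $R$ and therefore has $\ln(1/w'_v)>\tau$.

At most $C'N/\tau$ cells have the latter property. The number of cells within distance $r$ of a given cell has second moment at most some constant $C''$, by comparison with a branching process. By the Cauchy--Schwarz inequality, a uniformly random $o$ is within distance $r$ of such a cell with probability at most $\sqrt{C'C''/\tau}+o(1)$. Choose $\tau$ with $\sqrt{C'C''/\tau}\le p$. The event in the lemma depends only on the neighborhood of radius $r+t$ of the root, so we may let $N\to\infty$ with $t$ fixed.
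\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Choose $\max\{\beta',1/(d-1)\}<\beta_0<\beta<\beta_1<b$. Take $p$ and $C_0$ from Proposition~\ref{prop:flag}, and then $r$ and $\tau$ from Lemma~\ref{lem:rare}. With $\eps$ and $C$ from Lemma~\ref{lem:scaling}, choose $t$ so that
\[
\frac\eps2\Bigl(\frac{\eps t}2-\ln d\Bigr)\ge C(\tau+1)+1 .
\]
Let $D=r+t$, and let $\Acal$ be the family of hypertrees in which the event of Lemma~\ref{lem:rare} occurs. Then $\Pr(\TT_D\in\Acal)\le p$.

Consider a clean branch of depth $D$. Its cells of depths $1,\dots,D-1$ lie in the same keys as in $G$. By induction on $t'$, a cell of depth $i\le D-t'$ has at least the same weight $w^{t'}$ in $G$ as in the branch with blocked root. Hence the set of cells with $u^t_v>\tau$ in $G$ is flagged. By Proposition~\ref{prop:flag}, with probability $1-O(n^{-\alpha}+\phi)$, all its subsets $W'$ satisfy $e(W')\le\beta_0|W'|+C_0$.

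Now let $M=e(W)\ge\beta_1|W|$, and run the iteration on $G[W]$. Heights in $G[W]$ are at most those in $G$, so both parts of Lemma~\ref{lem:scaling} apply. They give
\[
M\bigl(C(\tau+1)+1\bigr)\le\sum_{x\subseteq W}u^t(x)\le CM(\tau+1)+CC_0t\ln(1+M/\beta).
\]
Thus $M\le CC_0t\ln(1+M/\beta)$, and $M=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuckoo}(a)]
Let $\kappa=db+s+1$ and $\alpha=(d-1)(db+s)$, so that $n^{-\alpha}=O(P_n/n)$.

\emph{Upper bound.} Suppose $\vec h$ is not suitable, and let $W$ maximize $e(W)-b|W|$. Each component of $G[W]$ has at least $b$ keys per cell and is therefore complex. By Proposition~\ref{prop:density}, we may assume that $G[W]$ has bounded size. It has $w\ge d$ cells and $j\ge bw+s+1$ keys.

The case $(w,j)=(d,\kappa)$ means that $\kappa$ keys have the same value. The expected number of such sets in the fully random case is exactly $P_n$. In every other case, the exponent $w-(d-1)j$ is smaller by at least $1$, because $(d-1)b\ge2$. Lemma~\ref{lem:small} gives the upper bound.

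\emph{Lower bound.} We give the argument for $\ZZ$. In the other case, omit everything that concerns deficiencies. For a set $X$ of $\kappa$ keys, let $\EE_X$ be the event that $\df(X)=0$ and $\vec h$ is constant on $X$. With $\pi=m^{-d(\kappa-1)}$, Lemma~\ref{lem:fixed} gives $\Pr(\EE_X)\ge(1-O(\ell^{-c}))\pi$.

Suppose $\EE_X$ occurs and $\vec h$ is also constant on another $\kappa$-set $X'$. The sets $X'$ with $\df(X\cup X')\le1$ contribute probability $\pi\cdot O(n^{1-d}+P_n)=\pi\cdot O(1/n)$ in total. For any other $X'$, some nonempty $X''\subseteq X'\setminus X$ has $\df(X\cup X'')=1$, and $\vec h$ is constant on $X''$. This has probability at most
\[
\pi\sum_{i=1}^\kappa n^im^{-d(i-1)}\cdot O(\ell^{-c})=\pi\cdot O(\phi).
\]
So $X$ is the only $\kappa$-set on which $\vec h$ is constant with probability at least $(1-O(1/n+\phi))\pi$. These events are disjoint for different $X$, and each makes $\vec h$ unsuitable. Summing over $X$ gives the lower bound.
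\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuckoo}(b)]
Take $\xi$ from Lemma~\ref{lem:slack}(b), and let $b<\beta<\beta_1=b+\xi$ and $\eps=1-\beta/\beta_1$. For fixed $t$, call a key \emph{high} if $u^t(x)\ge\eps t/2-\ln d$. By Lemma~\ref{lem:scaling}(b), $H_N(\rho)$ has at least $\eps\xi N/2$ high keys with probability $1-o(1)$. The neighborhood of a key converges to a single key with independent copies of $\TT$ at its $d$ cells. So this key is high with probability at least $\xi'=\eps\xi/(2\rho)$, a bound that does not depend on $t$.

In the fully random case, the neighborhoods of radius $t$ of two keys of $S$ converge to two independent copies of this limit, by (F2). By (F3) and Theorem~\ref{thm:framework}, the same is true for $\vec h$, uniformly over all pairs of keys. Chebyshev's inequality shows that $G$ has at least $\xi'n/2$ high keys with probability $1-o(1)$.

If $\vec h$ is suitable, Lemma~\ref{lem:scaling}(a) with $\beta_0=b$, $\tau=0$, and $C_0=s$ gives $\sum_xu^t(x)\le C(n+st\ln(1+n/\beta))$. For a sufficiently large constant $t$ and large $n$, this is incompatible with $\xi'n/2$ high keys.
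\end{proof}

\subsection{Labeling-based Insertion}

Let $b=1$ and $s=0$. Khosla's algorithm \cite{Khosla} keeps a label for each cell, initially $0$. A key goes to one of its cells with the smallest label and evicts the occupant, if there is one. That label is then set to one more than the smallest label among the key's other cells. In \cite{ADW}, the labels are bounded for $\rho<1/(d(d-1))$.

\begin{corollary}
Let $d\ge3$ and $\rho<\rho^*_{d,1}$. With probability $1-O(1/n+\phi)$, Khosla's algorithm inserts $S$, in any order, with $O(n)$ evictions in total and with maximum label $O(\log n)$.
\end{corollary}
\begin{proof}
Suppose some set has $e(W)>\beta_1|W|$. A set maximizing $e(W)-\beta_1|W|$ is then nonempty and spans a complex key set. By Proposition~\ref{prop:density} and Lemma~\ref{lem:small}, this has probability $O(1/n+\phi)$. So assume $e(W)\le\beta_1|W|$ for all $W$.

Consider any partial placement, and direct edges from each occupied cell to the other cells of its occupant. By \cite[Proposition~1]{Khosla}, after every move the label of a cell is at most its distance to a free cell in this graph. Let $W_i$ be the set of cells at distance at least $i$. The occupants of $W_{i+1}$ are contained in $W_i$, so $|W_{i+1}|\le e(W_i)\le\beta_1|W_i|$. Since $\beta_1<1$, all labels are $O(\log n)$ and their sum is $O(n)$. Every eviction raises a label.
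\end{proof}

\subsection{Peeling and Perfect Hash Functions}

The \emph{$(b+1)$-core} is what remains of $G$ after repeatedly deleting a cell of degree at most $b$ together with its keys. For fully random hypergraphs, it appears at the density \cite{Molloy}
\[
\rho^\circ_{d,b}=\inf_{y>0}\ \frac{y}{d\,\Pr(\Po(y)\ge b)^{d-1}} .
\]

\begin{theorem}
If $\rho<\rho^\circ_{d,b}$, then the $(b+1)$-core of $G$ is empty with probability $1-O(1/n+\phi)$.
\end{theorem}
\begin{proof}
Let $\Acal$ consist of the hypertrees that have a subtree, containing the root, in which every cell of depth less than $D$ has $b$ child keys. The probabilities $\pi_D=\Pr(\TT_D\in\Acal)$ satisfy $\pi_0=1$ and $\pi_{D+1}=\Pr(\Po(d\rho\pi_D^{d-1})\ge b)$. They decrease to a fixed point $\pi$. If $\pi>0$, then $y=d\rho\pi^{d-1}$ shows that $\rho\ge\rho^\circ_{d,b}$. So $\pi_D\to0$.

The cell set $W$ of the core is flagged for $r=0$ and every $D$. Each component of the core has at least $(b+1)/d>1/(d-1)$ keys per cell. Apply Proposition~\ref{prop:flag} with $\alpha=1$, with $1/(d-1)<\beta_0<(b+1)/d$, and with $D$ large. It shows that the core has bounded size with probability $1-O(1/n+\phi)$. A nonempty core is complex, so Lemma~\ref{lem:small} finishes the proof.
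\end{proof}

Since $\rho^\circ_{3,1}\approx0.818>1/1.23$, the perfect hash function of Botelho, Pagh, and Ziviani \cite{BPZ} with range $1.23n$ can be built directly from $\ZZ$. The analysis in \cite{ADW} needs range $2.16n$.

\section{Logarithmic Independence Is Necessary}\label{sec:lower}

We show that the degree of independence in Theorem~\ref{thm:cuckoo}(a) is optimal up to a constant factor. The case $(d,b)=(2,1)$ is the subject of \cite{CK}, and we claim no novelty for it.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $b\ge1$, and $n/(dm)\to\rho>0$. There is a constant $\gamma>0$ such that, for every $S$, some $\lfloor\gamma\ln n\rfloor$-wise independent $\vec h$ is suitable with probability $o(1)$, even with a stash of any size $s<\sqrt n$.
\end{theorem}

\begin{proof}
Let $k=\lfloor\gamma\ln n\rfloor$, $m_0=\lceil\sqrt n\rceil$, and $\Delta=2db$. Below, $C$ is a sufficiently large constant depending on $d$, $b$, and $\rho$, and $\gamma$ is so small that $C^k\le n^{1/8}$. Isomorphisms preserve the tables. We will hide an overloaded hypergraph in $G$ without changing the number of subgraphs of any type with at most $k$ keys.

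\emph{An overloaded hypergraph without short cycles.} Start with $m_0$ cells in each table. Add keys as long as there are $d$ cells, one per table, that have degree less than $\Delta$ and pairwise distance more than $k$. When this stops, some table has at most $d(d\Delta)^{k+1}\le m_0/4$ cells of degree less than $\Delta$. The resulting hypergraph $H$ therefore has at least $\frac32dbm_0$ keys, of which at least $\sqrt n$ do not fit into its $dm_0$ cells. Every connected set of at most $k$ keys of $H$ is a hypertree.

\emph{A forest with the same counts.} Let $\mathcal C$ be the family of nonempty connected sets of at most $k$ keys of $H$. Let $\partial X$ be the set of keys outside $X$ that share a cell with a key of $X$. For $X\in\mathcal C$, put
\[
\nu_X=\sum_{Z\subseteq\partial X,\ |X|+|Z|\le k}(-1)^{|Z|}.
\]
For $Y\in\mathcal C$ and variables $y_x\in\{0,1\}$, we have
\[
\prod_{x\in Y}y_x=\sum_{X\supseteq Y\text{ connected}}\ \prod_{x\in X}y_x\prod_{x\in\partial X}(1-y_x).
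\]
Indeed, a term on the right indicates that $X$ is the component of $\{x:y_x=1\}$ that contains $Y$. Both sides are multilinear, so they are equal as polynomials. Adding the coefficients of all monomials of degree at most $k$ gives
\[
\sum_{X\in\mathcal C,\ X\supseteq Y}\nu_X=1 .
\]
Let $H^+$ be the disjoint union of $\nu_X$ copies of each $X$ with $\nu_X>0$. Let $H^-$ be the disjoint union of $-\nu_X$ copies of each $X$ with $\nu_X<0$. Then $H^+$ and the disjoint union $H\sqcup H^-$ have the same number of connected key sets of every type with at most $k$ keys. In particular, they have the same number of keys. Since the degrees in $H$ are bounded, both have at most $m_0C^k=O(n^{5/8})$ keys.

\emph{The exchange.} Let $G$ be fully random. Consider $X\in\mathcal C$ with $j$ keys and with $v_i$ cells in table $i$. Writing $(n)_j$ for a falling factorial, the expected number of components of $G$ isomorphic to $X$ is
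\[
\frac{(n)_j\prod_i(m)_{v_i}}{|\mathrm{Aut}(X)|}\;m^{-dj}\prod_i\Bigl(1-\frac{v_i}m\Bigr)^{n-j}\ge nC^{-k}\ge n^{7/8}.
\]
Here we used $\sum_iv_i=(d-1)j+1$ and $|\mathrm{Aut}(X)|\le j(\Delta!)^{dj}$. Changing the value of one key changes this count by $O(1)$. By the bounded differences inequality, with probability $1-o(1)$, $G$ contains $H^+$ as a union of components and has $\Omega(n)$ empty cells in each table.

In this case, replace these components by a copy of $H\sqcup H^-$ on empty cells, and call the result $G'$. Otherwise, let $G'=G$. Finally, permute the keys and the cells of each table uniformly at random. This defines $\vec h$ on $S$, and we let $\vec h$ be fully random outside $S$. With probability $1-o(1)$, the hypergraph contains $H$ and $\vec h$ is not suitable.

\emph{Independence.} It remains to pass from connected to arbitrary subgraphs, as in Kocay's lemma \cite{Kocay}. The \emph{pattern} of a $k$-tuple of keys consists of $d+1$ partitions of $\{1,\dots,k\}$. They record which of the keys are equal, and which share a cell in each table.

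Given a pattern, count the tuples whose pattern is at least as coarse. This number is a product over the blocks of the join of the $d+1$ partitions. Each factor counts tuples that form a connected set of at most $k$ keys, so it is the same in $G$ and $G'$. By M\"obius inversion, $G$ and $G'$ have the same number of tuples with each exact pattern.

After the keys are permuted, any $k$ distinct keys therefore have each pattern with the same probability as in the fully random case. After the cells are permuted, all values with a given pattern are equally likely. Hence $\vec h$ is $k$-wise independent.
\end{proof}

\section{Conclusion and Open Questions}

The class $\ZZ$ behaves like a fully random function under adaptive exploration. It has the same load thresholds for generalized cuckoo hashing and, for a suitable constant $c$, asymptotically the same failure probability. The degree of joint independence that guarantees these thresholds is $\Theta(\log n)$.

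Three questions remain. First, the functions $h_1,\dots,h_d$ in Theorem~\ref{thm:lower} depend on one another. If they are drawn independently, our upper bound still applies, but we have no matching lower bound. Second, we keep the load at a constant distance from the threshold, and we do not know whether $\ZZ$ also reproduces the critical window. Third, the analysis of random walk insertion in \cite{BF} uses stronger expansion properties than Proposition~\ref{prop:density} provides. It would be interesting to prove constant expected time for that algorithm with $\ZZ$.

\end{document}
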